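\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,stmaryrd,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\CL}{\mathcal L}
\newcommand{\CF}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ii}[2]{\llbracket #1,#2\rrbracket}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}}

\title{Local characterization of Brownian Gibbsian line ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
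We prove that the law of any single curve of a Brownian Gibbsian line ensemble determines the law of the ensemble. If the curves satisfy $\sum_k\sup_I(1+\CL_k^2)^{-1}<\infty$ on compact intervals $I$, then an arbitrarily short piece of that curve is enough. In particular, the parabolic Airy line ensemble is the only Brownian Gibbsian line ensemble whose top curve is a parabolic Airy$_2$ process on some interval. The exponent $2$ is optimal: we construct two different ensembles on $\R$ that agree on a half-line and satisfy the summability condition with every larger exponent.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main result}

\subsection{Gibbs measures}
A Gibbs property prescribes the law of a random object inside a region given its values outside. It leaves the law of the boundary data free, and one may ask which observations reveal that law. As a first example, take a Brownian bridge on $[0,1]$ with random endpoints $(X,Y)$. Its values at two interior times are an invertible linear image of $(X,Y)$ plus an independent Gaussian vector. Dividing characteristic functions recovers the law of $(X,Y)$, so any short piece of the path determines the law of the whole path.

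We study the same question for \emph{Brownian Gibbsian line ensembles}, introduced by Corwin and Hammond \cite{CH}. These are finite or infinite families of random curves $\CL_1>\CL_2>\cdots$ on an interval $\Lambda$. Given everything else, finitely many consecutive curves on a compact interval are Brownian bridges conditioned to avoid each other and their two neighbors. Dyson Brownian motion and the parabolic Airy line ensemble $\CL^{Airy}$ are the basic examples.

Dimitrov and Matetski \cite{DM} proved that the law of the top curve on all of $\Lambda$ determines the law of such an ensemble. This leaves two questions. \emph{Does it matter which curve is observed? Must it be observed at all times?} The answer to the second depends on how fast the curves descend. We call an ensemble \emph{sparse} if almost surely
\begin{equation}\label{sparse}
\sum_{k}\ \sup_{t\in I}\frac{1}{1+\CL_k(t)^2}<\infty\quad\text{for every compact interval $I$ in the interior $\Lambda^\circ$ of $\Lambda$.}
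\end{equation}
Every finite ensemble is sparse. So is $\CL^{Airy}$, whose $k$-th curve lies at depth of order $k^{2/3}$.

\begin{theorem}\label{Main}
For $v=1,2$ let $\CL^v$ be a Brownian Gibbsian line ensemble on $\Lambda$ with $N_v\in\N\cup\{\infty\}$ curves, and let $m_v$ be the index of one of its curves. Suppose that $\CL^1_{m_1}$ and $\CL^2_{m_2}$ have the same finite-dimensional distributions on an interval $J\subset\Lambda$ of positive length.
\begin{enumerate}
\item[(a)] We have $m_1=m_2$ and $N_1=N_2$, and the restrictions of $\CL^1$ and $\CL^2$ to $J$ have the same law.
\item[(b)] If one of the two ensembles is sparse, then $\CL^1$ and $\CL^2$ have the same law on all of $\Lambda$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{Airy}
Let $\CL$ be a Brownian Gibbsian line ensemble on $\R$. If, for some $m$, the curves $\CL_m$ and $\CL_m^{Airy}$ have the same law on some interval of positive length, then $\CL$ has the law of $\CL^{Airy}$.
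\end{corollary}

One might expect part (b) to hold for all ensembles. It does not, and the exponent in \eqref{sparse} is the right one.

\begin{theorem}\label{Counter}
There are two $\N$-indexed Brownian Gibbsian line ensembles on $\R$ whose restrictions to $(-\infty,0]$ have the same law, but whose top curves have different laws. Each of them almost surely satisfies
\[
\sup_{t\in\R}\CL_k(t)\le-\sqrt k/\log k\qquad\text{for all large }k.
\]
In particular, Theorem \ref{Main}(b) becomes false if $\CL_k(t)^2$ in \eqref{sparse} is replaced by $|\CL_k(t)|^p$ with any $p>2$.
\end{theorem}

\begin{remark}
Theorem \ref{Main}(b) applies when the $k$-th curve lies below $-\sqrt k\log k$ for large $k$. A logarithmic range around $\sqrt k$ is thus left between the two theorems, and we do not settle it.
\end{remark}

Let us compare these statements with earlier work. The case $m_1=m_2=1$ of Theorem \ref{Main}(a) is due to \cite{DM}, and Dimitrov \cite{D22} proved its analogue for $H$-Brownian Gibbsian ensembles. Aggarwal and Huang \cite{AH} proved that an ensemble on $\R$ whose top curve is close to $-2^{-1/2}t^2$, up to an error $o(t^2)$, is $\CL^{Airy}$ up to an independent affine shift. Their assumption is approximate and concerns $|t|\to\infty$. The assumption of Corollary \ref{Airy} is exact, but concerns only a bounded interval. Neither result contains the other. We know of no earlier theorem that determines an infinite ensemble outside the interval on which it is observed.

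For part (a) we keep the strategy of \cite{DM}, which is to push a known curve towards its unknown neighbor. We do the pushing with a Cameron--Martin shift, which gives exact identities and a short proof.

Part (b) has two main ingredients. We first show that a sparse ensemble on a strip is the limit of finitely many avoiding bridges with the same endpoints. Here we compare the ensemble with a rescaled copy of itself. Comparisons with rescaled ensembles appear in \cite{AH,D25}, and \cite{AH} removes lower boundaries under quantitative assumptions. We avoid such assumptions by a monotonicity lemma for partial sums of curves, a relative of the gap monotonicity of \cite{AH}. We then recover the law of the endpoints from finite corners of a random matrix, as in the study of invariant measures on infinite Hermitian matrices \cite{OV}. The corners must be recentered by a divergent drift, as in the infinite Dyson model of \cite{KT}.

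The ensembles in Theorem \ref{Counter} are limits of mixtures built from the Wishart model of Borodin and P\'ech\'e \cite{BP}, whose parameters also index the Airy wanderer line ensembles \cite{D24}. We delete one asymptotic slope at $+\infty$, at a random position that is odd for one ensemble and even for the other. A residue identity shows that the past cannot detect the parity.

\subsection{Outline of the paper}
Section \ref{S2} gives the definitions and basic lemmas. Section \ref{S3} describes the low curves of a sparse ensemble. Theorem \ref{Main} is proved in Section \ref{S4} and Theorem \ref{Counter} in Section \ref{S5}. Three technical lemmas are proved in Section \ref{S6}.

\section{Definitions, main result and basic lemmas}\label{S2}

\subsection{Line ensembles and the (partial) Brownian Gibbs property}
Let $W_n=\{x\in\R^n:x_1>\dots>x_n\}$ and $S_k(x)=x_1+\dots+x_k$. Brownian bridges have diffusion parameter $1$. Fix an interval $[a,b]$, vectors $x,y\in W_n$ and continuous functions $f>g$, where $f\equiv\infty$ and $g\equiv-\infty$ are allowed. Assume that $f(a)>x_1$, $f(b)>y_1$, $g(a)<x_n$ and $g(b)<y_n$. The \emph{avoiding law} with these data is the law of independent bridges $Q_i$ from $x_i$ to $y_i$, conditioned on the event $f>Q_1>\dots>Q_n>g$. This event has positive probability.

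When $f\equiv\infty$ we write $\PP_n^{x,y,g}$ for the avoiding law and $\Pi_n^g(x,y)$ for the probability of the conditioning event. We omit $g$ if $g\equiv-\infty$. For longer vectors $x,y$, these symbols refer to their first $n$ coordinates. The \emph{chord} of a curve on $[a,b]$ is the affine function that agrees with it at $a$ and $b$.

\begin{definition}
A \emph{line ensemble} on $\Lambda$ with $N\le\infty$ curves is a random family $\CL=(\CL_k)$ of $N$ continuous functions. We put $\CL_k=\infty$ for $k\le0$ and $\CL_k=-\infty$ for $k>N$. Let $\CF_{ext}(K\times(a,b))$ be generated by the values $\CL_k(t)$ with $(k,t)\notin K\times(a,b)$.

The ensemble has the \emph{Brownian Gibbs property} if its curves are strictly ordered and the following holds for all $[a,b]\subset\Lambda$ and finite $K=\ii{k_1}{k_2}\subset\ii1N$. Given $\CF_{ext}(K\times(a,b))$, the curves indexed by $K$ follow on $[a,b]$ the avoiding law with their own endpoints, $f=\CL_{k_1-1}$ and $g=\CL_{k_2+1}$. The \emph{partial} Brownian Gibbs property of \cite{DM} requires this only for $k_2<N$.
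\end{definition}

Both properties are preserved by mixtures, translations, time reversal and the scaling $\CL(t)\mapsto\theta\CL(t/\theta^2)$. By the Markov property of bridges, avoiding laws have the same resampling invariance on subintervals and subsets of curves.

\subsection{Main result}
Theorem \ref{Main} follows from the next two statements and the continuity of the curves.

\begin{theorem}\label{OneCurve}
Let $\CL$ be a Brownian Gibbsian line ensemble on $[a,b]$ and let $\CL_m$ be one of its curves. The law of $(\CL_{m+j})_{j\in\mathbb Z}$ is a function of the law of $\CL_m$ alone. In particular, the law of $\CL_m$ determines $m$ and $N$.
\end{theorem}

\begin{theorem}\label{Extend}
Let $\CL^1,\CL^2$ be Brownian Gibbsian line ensembles on $\Lambda$ with the same law on $[s,t]\subset\Lambda^\circ$, where $s<t$. If $\CL^1$ is sparse, then they have the same law on $\Lambda$.
\end{theorem}

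\subsection{Basic lemmas}
We use two facts from \cite[Lemmas 2.6, 2.7 and Corollary 2.9]{CH}.

\emph{Monotone coupling.} If $x\le x'$, $y\le y'$, $f\le f'$ and $g\le g'$, the two avoiding laws can be coupled so that $Q_i\le Q_i'$ for all $i$.

\emph{No touching.} A bridge whose endpoints lie strictly on one side of a continuous function almost surely does not touch it without crossing it.

Adding affine functions to the bridges shows that
\begin{equation}\label{ramp}
\Pi_n^g(x+d,y)\ge\Pi_n^g(x,y)\quad\text{and}\quad\Pi_n^g(x,y+d)\ge\Pi_n^g(x,y)\qquad\text{if }d_1\ge\dots\ge d_n\ge0.
\end{equation}
Let $D_x$ be the diagonal matrix with entries $x$, and let $\Delta(x)=\prod_{i<j}(x_i-x_j)$. The Karlin--McGregor formula \cite{KM}, on an interval of length $1$, and the Harish-Chandra formula \cite{HC} read
\begin{equation}\label{KM}
Z_n(x,y):=\det[e^{x_iy_j}]_{i,j\le n}=e^{x\cdot y}\,\Pi_n(x,y),\qquad
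\int_{U(n)}e^{\Tr(D_xUD_yU^*)}dU=\frac{\kappa_nZ_n(x,y)}{\Delta(x)\Delta(y)}.
\end{equation}
We also use Dyson's theorem \cite{Dy} in the form given in \cite{Gr}. On $[0,T]$, the eigenvalues of a Hermitian Brownian motion started at $D_x$ have density $\one\{B\text{ is ordered}\}\Delta(B(T))/\Delta(x)$ with respect to independent Brownian motions $B$ started at $x$.

The next three lemmas are proved in Section \ref{S6}.

\begin{lemma}\label{Confine}
Let $k\le n$ and $Q\sim\PP_k^{x,y}$ on an interval of length $T$. Then $S_k(Q)$ is a Brownian bridge with diffusion parameter $k$. With probability at least $1-2e^{-3n}$, the curve $Q_1$ stays below its chord plus $4\sqrt{nT}$ and $Q_k$ stays above its chord minus $4\sqrt{nT}$.
\end{lemma}

\begin{lemma}\label{Major}
Suppose that $S_k(x)\le S_k(x')$ and $S_k(y)\le S_k(y')$ for all $k\le n$. Let $Q\sim\PP_n^{x,y,g}$ and $Q'\sim\PP_n^{x',y',g}$ on $[0,1]$. Then $S_k(Q(r))$ is stochastically dominated by $S_k(Q'(r))$ for all $k\le n$ and dyadic $r$.
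\end{lemma}

The last lemma is a variant of the compactness criterion in \cite[Section 3]{CH}.

\begin{lemma}\label{Compact}
Let $\CL^n$ be ensembles on $\R$ with the partial Brownian Gibbs property, whose numbers of curves tend to infinity. Suppose that $\CL_k^n(t)$ and $\sup_{[-T,T]}\CL_1^n$ are tight for all $k,t,T$. Then a subsequence converges weakly, locally uniformly in $(k,t)$, to an $\N$-indexed Brownian Gibbsian line ensemble.
\end{lemma}

\section{Preliminaries on Brownian Gibbsian line ensembles}\label{S3}
Throughout this section $\CL$ is an $\N$-indexed Brownian Gibbsian line ensemble on $\Lambda$.

\subsection{Properties of the low curves}

\begin{lemma}\label{Shape}
Let $s<t<b$ be points of $\Lambda$, let $T=t-s$, and let $\ell_k$ be the chord of $\CL_k$ on $[s,t]$. Almost surely the following hold for all large $n$.
\begin{enumerate}
\item[(i)] $\CL_n\ge\ell_n-4\sqrt{nT}$ on $[s,t]$.
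\item[(ii)] If $k\le n$ and $\CL_{n+1}\le\ell_k$ on $[s,t]$, then $\CL_k\le\ell_k+9\sqrt{nT}$ on $[s,t]$.
\item[(iii)] $\CL_{n+1}\le\ell_n+C\sqrt n$ on $[t,b]$, where $C$ depends only on $s,t,b$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Borel--Cantelli lemma it suffices to bound each failure probability by $O(ne^{-3n})$. For (i), resample the top $n$ curves, lower $\CL_{n+1}$ to $-\infty$ by monotone coupling, and use Lemma \ref{Confine}.

For (ii), resample the curves $k,\dots,n$. Remove the upper boundary, raise the lower one to $\ell_k$, and raise all endpoints to heights between $4\sqrt{nT}$ and $5\sqrt{nT}$ above $\ell_k$. Without the lower boundary, these curves stay between $\ell_k$ and $\ell_k+9\sqrt{nT}$ with probability at least $1-2e^{-3n}$. So with the boundary, the failure probability is $O(e^{-3n})$.

For (iii), let $\rho$ be the first maximizer on $[t,b]$ of $\sigma(r)=(\CL_{n+1}(r)-\CL_n(s))/(r-s)$. It is measurable with respect to $\CF_{ext}(\ii1n\times(s,b))$. We may therefore resample the top $n$ curves on $[s,\rho]$ and argue as in (i). Since $\CL_n(\rho)>\CL_{n+1}(\rho)$, with probability at least $1-2e^{-3n}$ we get
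\[
\CL_n(t)\ge\CL_n(s)+T\sigma(\rho)-4\sqrt{n(b-s)}.
\]
Thus $\sigma$ exceeds the slope of $\ell_n$ by at most $4\sqrt{n(b-s)}/T$ on $[t,b]$, which gives (iii).
\end{proof}

\begin{lemma}\label{Affine}
Suppose that $\CL$ is sparse. Let $J\subset\Lambda^\circ$ be a compact interval, let $s<t$ be in $J$, and let $\ell_k$ be the chord of $\CL_k$ on $[s,t]$. Almost surely, as $k\to\infty$,
\[
\frac{|\CL_k(t)|}{\sqrt k}\to\infty,\qquad \sup_J|\CL_k-\ell_k|=o(|\CL_k(t)|),\qquad \limsup_{k\to\infty}\ \sup_J\frac{\ell_k}{|\CL_k(t)|}<0 .
\]
\end{lemma}

\begin{proof}
Choose a compact interval $I\subset\Lambda^\circ$ with $J\subset I^\circ$. The numbers $p_k=-\sup_I\CL_k$ increase to $\infty$ and $\sum(1+p_k^2)^{-1}<\infty$. Hence $p_k/\sqrt k\to\infty$. Let $\ell_k^I$ be the chord of $\CL_k$ on $I$ and let $q_k=\max_I|\ell_k^I|\ge p_k$.

Fix $\epsilon>0$ and put $n=\lfloor\epsilon^2q_k^2\rfloor$. For large $k$ we have $n\ge k$ and $p_{n+1}\ge\sqrt{n+1}/\epsilon\ge q_k$, so that $\CL_{n+1}\le\ell_k^I$ on $I$. Parts (i) and (ii) of Lemma \ref{Shape} now give $\sup_I|\CL_k-\ell_k^I|=o(q_k)$. For large $k$ the affine function $\ell^I_k$ is negative on $I$, so $-q_k\le\ell_k^I\le-cq_k$ on $J$ for a constant $c>0$. It follows that $|\CL_k(t)|$ is comparable to $q_k$ and that $\ell_k-\ell_k^I=o(q_k)$ on $J$.
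\end{proof}

\begin{lemma}\label{Transfer}
If $\CL$ has the same law on $[s,t]\subset\Lambda^\circ$ as a sparse Brownian Gibbsian line ensemble on $\Lambda$, then $\CL$ is sparse.
\end{lemma}

\begin{proof}
Fix $b>t$ in $\Lambda^\circ$. The first and third conclusions of Lemma \ref{Affine} for $J=[s,b]$ involve only the times $s$ and $t$, so they hold for $\CL$. By Lemma \ref{Shape}(iii), there is a random $c>0$ such that $\sup_{[t,b]}\CL_{k+1}\le-c|\CL_k(t)|$ for large $k$. Hence the sum in \eqref{sparse} is finite for $I=[t,b]$. It is finite for $I=[s,t]$ by assumption, and time reversal handles intervals to the left of $s$.
\end{proof}

\subsection{Removing the lower boundary}
Let $x=\CL(0)$ and $y=\CL(1)$. Let $\CF_{out}$ be generated by all curves at times outside $(0,1)$, and let $\PP_\omega$ be the conditional law of $\CL|_{[0,1]}$ given $\CF_{out}$.

\begin{proposition}\label{NoWall}
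Suppose that $\CL$ is sparse and $[-1,2]\subset\Lambda^\circ$. For almost every $\omega$ one can couple $\CL\sim\PP_\omega$ with $Q^n\sim\PP_n^{x,y}$, for each $n$, so that $Q_k^n\le\CL_k$ on $[0,1]$ and $\CL_k(r)-Q^n_k(r)\to0$ in probability for every $k$ and dyadic $r$. In particular, $\PP_\omega$ is a function of $(x,y)$ that does not depend on the law of $\CL$.
\end{proposition}

\begin{proof}
Monotone coupling gives couplings with $Q^n_k\le\CL_k$, and shows that the laws of $Q^n_k$ increase with $n$. Fix $k$ and $r$, and put $\varphi(Q)=\arctan S_k(Q(r))$. It suffices to prove that
\begin{equation}\label{goal}
\lim_{n\to\infty}\E\big[\E_n^{x,y}[\varphi]\big]\ge\E[\varphi(\CL)].
\end{equation}
Fix $\epsilon>0$. For $\theta\in(1,2)$ define the Brownian Gibbsian ensemble $\tilde\CL(u)=\theta\CL(u/\theta^2)-\epsilon$ on $[0,1]$. We will use that every affine function $\ell$ satisfies
\begin{equation}\label{affid}
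\theta\ell(u/\theta^2)-\ell(u)=(\theta-1)\,\ell(-u/\theta).
\end{equation}

\step1 Let $E$ be the event that $S_j(\tilde\CL(0))\le S_j(x)$ and $S_j(\tilde\CL(1))\le S_j(y)$ for all $j$. We show that $\PP(E)\to1$ as $\theta\downarrow1$. The inequalities at time $0$ hold once $(\theta-1)x_1\le\epsilon$.

Put $\tau=\theta^{-2}$. Resample the top $j$ curves on $[\tau,2]$, remove the lower boundary, and use Lemma \ref{Confine}. The probability that $S_j(\CL(1))$ lies more than $j\epsilon/8$ below the chord of $S_j(\CL)$ on $[\tau,2]$ is at most $\exp(-j\epsilon^2/(128(1-\tau)))$. The sum of these bounds over $j$ tends to $0$. Let $\hat\ell_i$ be the chord of $\CL_i$ on $[1,2]$. Outside the exceptional events we have $S_j(\CL(\tau))\le\sum_{i\le j}\hat\ell_i(\tau)+j\epsilon/4$, and \eqref{affid} gives
\[
S_j(\tilde\CL(1))-S_j(y)\le(\theta-1)\sum_{i\le j}\hat\ell_i(-1/\theta)-j\epsilon/2 .
\]
By Lemma \ref{Affine}, $\sup_i\sup_{[-1,0]}\hat\ell_i<\infty$ almost surely. So the right side is negative for all $j$ when $\theta$ is close to $1$.

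\step2 Let $\ell_n$ be the chord of $\CL_n$ on $[0,1]$, and let $E_n$ be the event that $\tilde\CL_{n+1}<\ell_n-4\sqrt n$ on $[0,1]$. By Lemma \ref{Affine} and \eqref{affid}, there is a random $c>0$ such that
\[
\tilde\CL_{n+1}(u)<\theta\CL_n(u/\theta^2)\le\ell_n(u)-\big(c(\theta-1)-o(1)\big)|y_n|
\]
uniformly in $u\in[0,1]$. As $|y_n|/\sqrt n\to\infty$, we get $\PP(E_n)\to1$ for fixed $\theta$.

\step3 Condition on $\CF_{ext}(\ii1n\times(0,\tau))$, which contains $E\cap E_n$. The top $n$ curves of $\tilde\CL$ then follow the avoiding law with lower boundary $g=\tilde\CL_{n+1}$. On $E\cap E_n$, Lemma \ref{Major} bounds the conditional mean of $\varphi(\tilde\CL)$ by $\E_n^{x,y,g}[\varphi]$. On the same event, Lemma \ref{Confine} shows that $\PP_n^{x,y,g}$ is within $2e^{-3n}$ of $\PP_n^{x,y}$ in total variation. Therefore
\[
\E[\varphi(\tilde\CL)]\le\lim_{n\to\infty}\E\big[\E_n^{x,y}[\varphi]\big]+\pi\,\PP(E^c).
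\]
Letting $\theta\downarrow1$ and then $\epsilon\downarrow0$ proves \eqref{goal}.
\end{proof}

\section{Proof of Theorem \ref{Main}}\label{S4}
We first prove Theorem \ref{OneCurve}. We then prove Theorem \ref{Extend} for finitely many curves, and finally reduce the general case to the same argument.

\subsection{Proof of Theorem \ref{OneCurve}}
Fix distinct $t_1,\dots,t_p\in(a,b)$ and $h_1,\dots,h_p>0$. Put
\[
\phi(t)=\phi_\epsilon(t)=\sum_ih_i\,(1-|t-t_i|/\epsilon)_+ .
\]
For small $\epsilon$ the summands have disjoint supports, inside a fixed compact interval $J_0\subset(a,b)$. For every continuous $u:[a,b]\to(0,\infty]$,
\begin{equation}\label{tents}
\one\{u>\phi_\epsilon\text{ on }[a,b]\}\to\one\{u(t_i)>h_i\text{ for all }i\}\qquad\text{as }\epsilon\to0.
\end{equation}
Let $G_\phi(\gamma)=\exp(\int\phi'\,d\gamma-\frac12\int(\phi')^2)$, where the first integral is a finite sum of increments. By the Cameron--Martin formula, a bridge $B$ satisfies $\E[F(B)G_\phi(B)]=\E[F(B+\phi)]$ for all $F\ge0$.

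\step1 We determine the law of $(\CL_m,\CL_{m+1})$. Let $x=\CL(a)$, $y=\CL(b)$ and $w(\gamma)=\Pi_{m-1}^\gamma(x,y)$, with $w=1$ if $m=1$. Given $\CF_{ext}(\ii1m\times(a,b))$, the curve $\CL_m$ has density proportional to $w(\gamma)\one\{\gamma>\CL_{m+1}\}$ with respect to a bridge, and $w>0$. Since $\phi\ge0$, the Cameron--Martin formula gives
\[
\E\big[F(\CL_m)G_\phi(\CL_m)R_\epsilon\big]=\E[F(\CL_m+\phi)],\qquad
R_\epsilon=\one\{\CL_m-\phi>\CL_{m+1}\}\frac{w(\CL_m-\phi)}{w(\CL_m)} .
\]
So $\E[R_\epsilon\mid\CL_m]$ is determined by the law of $\CL_m$.

By no touching, $w(\gamma-\phi_\epsilon)\to w(\gamma)$. For $m\ge2$, put $x^0_j=\gamma(a)-j$ and $y^0_j=\gamma(b)-j$. Monotone coupling gives
\[
\frac{w(\gamma)}{w(\gamma-\phi)}=\PP_{m-1}^{x,y,\gamma-\phi}(Q_{m-1}>\gamma\text{ on }J_0)\ge\PP_{m-1}^{x^0,y^0}(Q_{m-1}>\gamma\text{ on }J_0)>0 .
\]
Thus $R_\epsilon$ is bounded, uniformly in $\epsilon$, by a finite function of $\CL_m$. By \eqref{tents} and conditional dominated convergence,
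\[
\E[R_\epsilon\mid\CL_m]\to\PP\big(\CL_m(t_i)-\CL_{m+1}(t_i)>h_i\text{ for all }i\mid\CL_m\big).
\]
These probabilities determine the conditional law of $\CL_{m+1}$, including whether it equals $-\infty$.

\step2 Suppose that the law of $(\CL_j,\dots,\CL_k)$ has been determined, where $j\le m<k$. We determine the law with one more curve at either end. Suppose that $\CL_k\ne-\infty$, as otherwise there is nothing to find below it. Let $F\ge0$ be a function of the known curves, and let $F^\phi$ be its value when $\CL_k$ is replaced by $\CL_k+\phi$. Resampling $\CL_k$ alone gives
\[
\E\big[F\,G_\phi(\CL_k)\one\{\CL_k-\phi>\CL_{k+1}\}\big]=\E\big[F^\phi\,\one\{\CL_k+\phi<\CL_{k-1}\}\big].
\]
The right side is known. By \eqref{tents}, so is the conditional law of $\CL_{k+1}$ given $\CL_j,\dots,\CL_k$. The same identity for $\CL_j$ and $-\phi$ yields the conditional law of $\CL_{j-1}$. None of the resulting formulas involves $m$ or $N$, so induction completes the proof. \qed

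\subsection{Basic case of Theorem \ref{Extend}}
Suppose that $[s,1]\subset\Lambda$ with $s<0$. Put $x=\CL(0)$ and $y=\CL(1)$, and let $\CF$ be generated by $\CL|_{[s,0]}$. Fix a finite $n\le N$. We call $\delta\in[0,\infty)^n$ \emph{admissible} if $(x_i+\delta_i)_{i\le n}\in W_n$, and we extend it by zeros when needed. For admissible $\delta$ define, on the interval $[0,1]$,
\[
\Psi_\delta(g)=\frac{\Pi_n^g(x+\delta,y)}{\Pi_n^g(x,y)},\qquad H(\delta)=\E\big[e^{\delta\cdot y}\,\Psi_\delta(\CL_{n+1})\mid\CF\big].
\]

\begin{lemma}\label{Window}
Let $\CL$ be Brownian Gibbsian and fix $\delta$. On the event that $\delta$ is admissible, $H(\delta)$ is almost surely finite, and it is a function of $\CL|_{[s,0]}$ that is determined by the law of $\CL|_{[s,0]}$.
\end{lemma}

\begin{proof}
In this proof $x$, $y$ and $u=\CL(s)$ are truncated to $n$ coordinates, and $g=\CL_{n+1}$. Given $\CF_{ext}(\ii1n\times(s,1))$, the vector $x$ has density proportional to $\psi(z)h(z)$ on $D=\{z\in W_n:z_n>g(0)\}$, where
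\[
\psi(z)=e^{-|z-u|^2/(2|s|)}\,\Pi_n^g(u,z),\qquad h(z)=e^{-|z-y|^2/2}\,\Pi_n^g(z,y).
\]
Here the first probability refers to $[s,0]$ and the second to $[0,1]$. Both functions are positive on $D$.

Let $\mathcal E$ be generated by $u$ and the curves of index greater than $n$ on $[s,0]$. For $F\ge0$ depending on $x$ and $\mathcal E$, a change of variables gives
\[
\E\Big[F(x)\one\{x+\delta\in D\}\frac{\psi(x+\delta)h(x+\delta)}{\psi(x)h(x)}\Big]=\E\big[F(x-\delta)\one\{x-\delta\in D\}\big].
\]
The right side is determined by the law on $[s,0]$, and it is at most $1$ for $F=1$. Since $\psi$ is $\mathcal E$-measurable, $\E[h(x+\delta)/h(x)\mid\mathcal E,x]$ is finite and determined when $\delta$ is admissible. By the Gibbs property on $\ii1n\times(s,0)$, conditioning on all of $\CF$ does not change it. Finally, $h(x+\delta)/h(x)=e^{-\delta\cdot x-|\delta|^2/2}e^{\delta\cdot y}\Psi_\delta(g)$.
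\end{proof}

\begin{lemma}\label{Laplace}
Fix $x\in W_n$. For a probability measure $\nu$ on $W_n$ put
\[
\hat\nu(\delta)=\int\frac{Z_n(x+\delta,\xi)}{Z_n(x,\xi)}\,\nu(d\xi).
\]
Let $\nu^1_M,\nu^2_M$ be two such sequences, tight in $\R^n$. Suppose that $\hat\nu^1_M(\delta)$ and $\hat\nu^2_M(\delta)$ have the same finite limit for each admissible rational $\delta$. Then $\int\varphi\,d\nu_M^1-\int\varphi\,d\nu_M^2\to0$ for all bounded continuous $\varphi$ on $\R^n$.
\end{lemma}

\begin{proof}
Given $\xi\sim\nu$, sample a Hermitian matrix $Y$ with spectrum $\xi$, with density proportional to $e^{\Tr(D_xY)}$ relative to the unitarily invariant law. If $D_x+A$ has spectrum $x+\delta$, then \eqref{KM} gives
\[
\E\,e^{\Tr(AY)}=\hat\nu(\delta)\,\Delta(x)/\Delta(x+\delta).
\]
For $A$ in the open set $O$ of sufficiently small positive definite matrices, $\delta$ is admissible, and it is rational for a dense set of such $A$. By convexity, the Laplace transforms of the two sequences of matrices are locally bounded on $O$, uniformly for large $M$. They therefore converge along weakly convergent subsequences. All limit laws of both sequences thus have the same finite Laplace transform on $O$, so they coincide. Now take spectra.
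\end{proof}

Suppose now that $N<\infty$, and take $n=N$. By \eqref{KM}, $H(\delta)=\hat\nu(\delta)$, where $\nu$ is the conditional law of $y$ given $\CF$. Lemmas \ref{Window} and \ref{Laplace}, the latter for constant sequences, show that the law on $[s,0]$ determines $\nu$. By the Gibbs property it then determines the law on $[s,1]$. Translations, scaling and time reversal prove Theorem \ref{Extend} in this case.

\subsection{Proof of Theorem \ref{Extend}}
Let $N=\infty$. By Lemma \ref{Transfer} both ensembles are sparse. It suffices to extend the equality of laws from $[s,t]$ to $[s,t+T]$ whenever $[t-T,t+2T]\subset\Lambda^\circ$. Indeed, iteration and time reversal then cover $\Lambda^\circ$, and continuity covers $\Lambda$. We normalize so that $t=0$ and $T=1$.

By Proposition \ref{NoWall}, we only need to show that the law on $[s,0]$ determines the conditional law of $y$ given $\CF$. We do so by replacing $y$ with finite vectors to which Lemma \ref{Laplace} applies. In Steps 1--4 we fix a typical $\omega$, and hence $x$ and $y$. Note that $\sum_k(1+x_k^2)^{-1}<\infty$.

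\step1 We define the finite vectors. For $\mu\in W_k$ let $\lambda\prec\mu$ mean that $\mu_{j+1}<\lambda_j<\mu_j$ for all $j<k$. Integrating the determinant column by column gives
\begin{equation}\label{branch}
Z_k(x,\mu)=\prod_{i<k}(x_i-x_k)\int_{\lambda\prec\mu}e^{x_k(S_k(\mu)-S_{k-1}(\lambda))}Z_{k-1}(x,\lambda)\,d\lambda .
\end{equation}
For $M>n$ let $\lambda^M,\lambda^{M-1},\dots,\lambda^n$ be the Markov chain started at $\lambda^M=(y_1,\dots,y_M)$, whose transition density from $\mu$ to $\lambda$ is proportional to the integrand in \eqref{branch}. Define $\xi=\xi^{n,M}\in W_n$ and a function $\Gamma_{n,M}$ by
\[
\xi_i=\lambda^n_i+\sum_{k=n+1}^M\frac1{x_1-x_k},\qquad
\Gamma_{n,M}(\delta)=\prod_{i=1}^n\prod_{k=n+1}^M\frac{e^{\delta_i/(x_1-x_k)}}{1+\delta_i/(x_i-x_k)} .
\]
Iterating \eqref{branch} for both $x$ and $x+\delta$, and using \eqref{KM}, we obtain for admissible $\delta$
\begin{equation}\label{key}
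\E\Big[\frac{Z_n(x+\delta,\xi)}{Z_n(x,\xi)}\Big]=\Gamma_{n,M}(\delta)\,e^{\delta\cdot y}\,\frac{\Pi_M(x+\delta,y)}{\Pi_M(x,y)} .
\end{equation}
For fixed $i$ and $\delta_i$, the logarithm of the $k$-th factor of $\Gamma_{n,M}$ is $O(x_k^{-2})$. Hence $\Gamma_{n,M}(\delta)$ has a finite positive limit $\Gamma_n(\delta)$ as $M\to\infty$. Let $\one_m$ be the vector with $m$ ones followed by zeros. For fixed $m$ and $\theta\in\R$ we also get
\begin{equation}\label{Gam}
\sup_{M>n}|\Gamma_{n,M}(\theta\one_m)-1|\to0\qquad\text{as }n\to\infty.
\end{equation}

\step2 We claim that, for admissible $\delta$,
\begin{equation}\label{ratio}
\frac{\Pi_M(x+\delta,y)}{\Pi_M(x,y)}\ \text{ is at most }\ \E_\omega[\Psi_\delta(\CL_{n+1})]\ \text{ and converges to it as }M\to\infty.
\end{equation}
Integrating out the top $n$ bridges shows that the ratio equals $\E[\Psi_\delta(Q^M_{n+1})]$, with $Q^M$ as in Proposition \ref{NoWall}. If $g\le g'$, monotone coupling gives
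\[
\frac{\Psi_\delta(g')}{\Psi_\delta(g)}=\frac{\PP_n^{x+\delta,y,g}(Q_n>g')}{\PP_n^{x,y,g}(Q_n>g')}\ge1,
\]
which proves the upper bound. If $g_M\le g$ and $g_M\to g$ at dyadic times, no touching gives $\Psi_\delta(g_M)\to\Psi_\delta(g)$. Proposition \ref{NoWall} and Fatou's lemma now prove \eqref{ratio}.

\step3 We show that for each $m$ there is $K_m<\infty$ such that, for all $m\le n<M$ and $\theta>0$,
\begin{equation}\label{upper}
\E\,e^{\theta(S_m(\xi)-S_m(y))}\le K_m\,\Gamma_{n,M}(\theta\one_m).
\end{equation}
Take $\delta=\theta\one_m$ in \eqref{key}. By \eqref{KM} and \eqref{ramp}, the ratio on the left is at least $e^{\theta S_m(\xi)}$. Let $x',y'$ be $x,y$ without their first $m$ entries, and let $R\sim\PP_{M-m}^{x',y'}$. Since $\Pi_M(x+\delta,y)\le\Pi_{M-m}(x',y')$, it is enough to bound
\[
\Pi_M(x,y)/\Pi_{M-m}(x',y')=\E\big[\Pi_m^{R_1}(x,y)\big]
\]
away from zero, uniformly in $M$. We may assume $M>2m$.

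By monotone coupling, $R_{m+1}$ is dominated by $\CL_{m+1}$. Fix $\hat x,\hat y\in W_m$ with entries in $(x_{m+1},x_m)$ and $(y_{m+1},y_m)$ respectively. Resampling $R_1,\dots,R_m$ shows that $R_1$ is dominated by the top curve $\hat R$ of $\PP_m^{\hat x,\hat y,\CL_{m+1}}$. The law of $\hat R$ does not depend on $M$, and $\hat R(0)<x_m$, $\hat R(1)<y_m$. Hence $\E[\Pi_m^{R_1}(x,y)]\ge\E[\Pi_m^{\hat R}(x,y)]>0$.

\step4 We show that, for $m\le n<M$ and $0<\theta<x_m-x_{n+1}$,
\begin{equation}\label{lower}
\E\,e^{\theta(S_m(y)-S_m(\xi))}\le\Gamma_{n,M}(-\theta\one_m).
\end{equation}
Consider one transition from $\mu=\lambda^k$ to $\lambda=\lambda^{k-1}$, and put $a_i=x_i-x_k$. It suffices to prove
\begin{equation}\label{onestep}
\E\big[e^{\theta(S_m(\mu)-S_m(\lambda))}\mid\mu\big]\le\prod_{i\le m}\frac{a_i}{a_i-\theta}.
\end{equation}
Let $\pi$ be the probability measure with density proportional to $Z_m(a,\lambda)$ on the box
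\[
(\mu_2,\mu_1)\times\dots\times(\mu_m,\mu_{m-1})\times(-\infty,\mu_m).
\]
The integral of $Z_m(a,\cdot)$ over this box is $Z_m(a,\mu)/\prod_{i\le m}a_i$. Applying this also with $a_i-\theta$ shows that \eqref{onestep} is an equality under $\pi$.

The true law of $(\lambda_1,\dots,\lambda_m)$ has density with respect to $\pi$ proportional to
\[
\one\{\lambda_m>\mu_{m+1}\}\int e^{\sum_{j>m}a_j\lambda_j}\,\frac{\Pi_{k-1}(a,\lambda)}{\Pi_m(a,\lambda)}\,d\lambda_{m+1}\cdots d\lambda_{k-1},
\]
where $\lambda_j$ ranges over $(\mu_{j+1},\mu_j)$. The ratio is the probability that $k-1-m$ further bridges stay ordered and below a sample of $\PP_m^{a,\lambda}$. By monotone coupling it increases in $\lambda_1,\dots,\lambda_m$.

Thus \eqref{onestep} follows from the FKG inequality \cite{KR}, which states that increasing functions are positively correlated under a log-supermodular density on a box. To check log-supermodularity, let $P_i(u)$ be $Z_m(a,\lambda)$ with $\lambda_i$ replaced by $u$, divided by $Z_m(a,\lambda)$. For $i<j$ we have
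\[
\partial_{\lambda_i}\partial_{\lambda_j}\log Z_m(a,\lambda)=-P_i'(\lambda_j)P_j'(\lambda_i).
\]
As a combination of $m$ exponentials, $P_i$ has at most $m-1$ real zeros counted with multiplicity. These are the $\lambda_l$ with $l\ne i$, and $P_i(\lambda_i)=1$. So $P_i'(\lambda_j)$ has sign $(-1)^{j-i-1}$ and $P_j'(\lambda_i)$ has sign $(-1)^{j-i}$. The mixed derivative is therefore positive.

\step5 For fixed $n$, the bounds \eqref{upper} and \eqref{lower} with $m=1,\dots,n$ show that $\xi^{n,M}$ is tight in $M$. For fixed $m$, apply Markov's inequality and \eqref{Gam}, letting first $n\to\infty$ and then $\theta\to\infty$. This gives
\begin{equation}\label{conv}
S_m(\xi^{n,M})\to S_m(y)\quad\text{in probability as $n\to\infty$, uniformly in $M>n$.}
\end{equation}

Now let $\nu^v_{n,M}$ be the conditional law of $\xi^{n,M}$ given $\CF$, for the ensemble $\CL^v$. We evaluate both laws at the same typical path on $[s,0]$. For fixed $n$ both sequences are tight. By \eqref{key}, \eqref{ratio} and Fatou's lemma, $\hat\nu^v_{n,M}(\delta)\to\Gamma_n(\delta)H(\delta)$ for all admissible rational $\delta$. By Lemma \ref{Window} this limit is finite and does not depend on $v$.

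Lemma \ref{Laplace} gives $\int\varphi\,d\nu^1_{n,M}-\int\varphi\,d\nu^2_{n,M}\to0$ as $M\to\infty$, for every bounded Lipschitz function $\varphi$ of the first $m$ coordinates. Letting $n\to\infty$ and using \eqref{conv}, we find that $\E[\varphi(y)\mid\CF]$ is the same for both ensembles. This proves Theorem \ref{Extend}. \qed

\subsection{Proof of Corollary \ref{Airy}}
The ensemble $\CL^{Airy}$ is Brownian Gibbsian \cite{CH}, and $2^{1/2}\CL^{Airy}(t)+t^2$ is the Airy point process for each $t$. The number of its points above $-u$ has mean asymptotic to $\frac2{3\pi}u^{3/2}$ and variance $O(\log u)$ \cite{So}. Hence, for each fixed $t$, almost surely $\CL_k^{Airy}(t)\sim-ck^{2/3}$, where $c>0$ does not depend on $t$.

Given a compact interval $I$, apply Lemma \ref{Shape}(iii) with $s<t$ to the left of $I$. We get $\sup_I\CL^{Airy}_k\le-(c-o(1))k^{2/3}$. So $\CL^{Airy}$ is sparse, and Theorem \ref{Main} applies. \qed

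\section{Proof of Theorem \ref{Counter}}\label{S5}

\subsection{A family of finite ensembles}
Let $\alpha,\beta$ be strictly increasing $n$-tuples of positive numbers. Put
\[
h_\alpha(t,x)=e^{-t|\alpha|^2/2}Z_n(-\alpha,x),\qquad
C(\alpha,\beta)=\det\Big[\frac1{\alpha_i+\beta_j}\Big]=\frac{\prod_{i<j}(\alpha_j-\alpha_i)(\beta_j-\beta_i)}{\prod_{i,j}(\alpha_i+\beta_j)}.
\]
Our reference measure is that of $n$ independent two-sided Brownian motions whose positions at time $0$ follow Lebesgue measure. Let $\PP_{\alpha,\beta}$ be the ensemble on $\R$ whose density on $[-T,T]$ is
\begin{equation}\label{dens}
C(\alpha,\beta)^{-1}\,h_\beta(T,\CL(-T))\,h_\alpha(T,\CL(T))\,\one\{\CL\text{ is ordered on }[-T,T]\text{ and }\CL_n(0)>0\}.
\end{equation}
The Karlin--McGregor formula shows that these densities are consistent, and Andr\'eief's identity shows that they have mass one. The partial Brownian Gibbs property is evident from \eqref{dens}. Time reversal exchanges $\alpha$ and $\beta$.

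\begin{lemma}\label{Model}
Suppose that $\alpha_1,\beta_1\ge1$. The following hold under $\PP_{\alpha,\beta}$.
\begin{enumerate}
\item[(a)] For $t\ge0$ we have $S_k(\CL(t))\ge S_k(\CL(0))+\sqrt k\,B(t)-tS_k(\alpha)$, where $B$ is a standard Brownian motion.
\item[(b)] For all $R\in\R$,
\[
\PP\Big(\sup_{t\ge0}\big(\CL_1(t)+(\alpha_1-\tfrac12)t\big)\ge R\Big)\le e^{-R}\prod_{j\ge2}\Big(1+\frac1{\alpha_j-\alpha_1}\Big)\prod_{l\ge1}\Big(1+\frac1{\alpha_1+\beta_l-1}\Big).
\]
\item[(c)] The curve $\CL_k$ is stochastically dominated by the top curve of the ensemble with parameters $(1,\alpha_{k+1},\dots,\alpha_n)$ and $(1,\beta_{k+1},\dots,\beta_n)$.
\item[(d)] Let $X$ be an $n\times n$ matrix of independent centered complex Gaussians with $\E|X_{ij}|^2=1/(\beta_i+\alpha_j)$. Let $H$ be an independent Hermitian Brownian motion. Then $(\CL(-t))_{t\ge0}$ has the law of the spectrum of $Y(t)=XX^*+H(t)-tD_\beta$.
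\end{enumerate}
\end{lemma}

\begin{proof}
For $t\ge0$ the process is a Doob transform with drift $\nabla\log h_\alpha$. By \eqref{KM} and \eqref{ramp}, the first $k$ components of this drift sum to at least $-S_k(\alpha)$. This gives (a).

For (b), let $\alpha'$ be $\alpha$ with $\alpha_1$ replaced by $\alpha_1-1$. Then $(h_{\alpha'}/h_\alpha)(t,\CL(t))$ is a positive martingale with mean $C(\alpha',\beta)/C(\alpha,\beta)$, which equals the product in (b). By \eqref{KM} and \eqref{ramp}, this martingale is at least $\exp(\CL_1(t)+(\alpha_1-\frac12)t)$. Now apply Doob's inequality.

For (c), consider bridges on $[-S,S]$ from $-S\beta$ to $-S\alpha$, conditioned to be ordered and to satisfy $\CL_n(0)>0$. By the Karlin--McGregor formula their density on $[-T,T]$ converges pointwise to \eqref{dens} as $S\to\infty$, and hence in total variation. For fixed $S$, their law is the limit of the avoiding laws with $g(t)=-A|t|$ as $A\to\infty$. So we may apply monotone coupling, removing the top $k-1$ curves and raising the endpoints of the $k$-th curve to $-S$.

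At time $0$, part (d) is the formula of \cite{BP}, and we recall the computation. In the polar decomposition $X=W^{1/2}V$, Lebesgue measure factors into Lebesgue measure in $W$ and Haar measure in $V$. Let $w(t)$ be the spectrum of $Y(t)$. By \eqref{KM} and Girsanov's theorem, $Y|_{[0,T]}$ has density proportional to
\[
\one\{w_n(0)>0\}\,\frac{Z_n(-\alpha,w(0))}{\Delta(w(0))}\,e^{-\Tr(D_\beta Y(T))}
\]
with respect to Hermitian Brownian motion started from Lebesgue measure. Averaging over conjugations replaces the last factor by a multiple of $Z_n(-\beta,w(T))/\Delta(w(T))$. Under that reference measure, the spectrum has density proportional to $\Delta(w(0))\Delta(w(T))\one\{w\text{ is ordered}\}$, by Weyl's integration formula and Dyson's theorem. The product is the marginal of \eqref{dens} on $[-T,0]$.
\end{proof}

\subsection{The construction}
Let $u_K=2^K$. Fix a strictly increasing sequence $\gamma_j\ge5$ that contains no power of $2$ and satisfies $\gamma_j\sim\sqrt j\log j$. Then
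\[
\sum_j\gamma_j^{-2}<\infty,\qquad c_m:=\sum_{j\le m}\gamma_j^{-1}\sim2\sqrt m/\log m .
\]
Fix $m$ and put $n=2m+1$. For $1\le K\le m+2$, let $\alpha^K$ list the set
\[
\{\gamma_1,\dots,\gamma_m\}\cup\{u_1,\dots,u_{m+2}\}\setminus\{u_K\}
\]
in increasing order. Let $\beta_i=4^i$ for $i\le m$. The remaining entries $\beta_i\ge4^i$ are chosen in Step 1. Below, $c$ and $C$ denote positive constants that do not depend on $m$ or $K$.

\step1 We define two mixtures whose pasts nearly agree. Let
\[
q(u)=\prod_{l\le m+2}(1-u/u_l),\qquad w_K=\frac{\prod_{i\le m}(1+u_K/\beta_i)}{|q'(u_K)|}.
\]
The sign of $q'(u_K)$ is $(-1)^K$. The function $\prod_{i\le m}(u+z_i)/q(u)$ is $O(u^{-2})$ at infinity, so its residues sum to zero. This means that
\begin{equation}\label{res}
\sum_{K=1}^{m+2}(-1)^Kw_K\prod_{i\le m}\frac{u_K+z_i}{u_K+\beta_i}=0\qquad\text{for all }z_1,\dots,z_m .
\end{equation}
Taking $z_i=\beta_i$ shows that the odd and the even weights have the same sum $\bar w$. We have $|q'(u_K)|\ge c\,2^{K(K-3)/2}$ and $\prod_i(1+u_K/\beta_i)\le C\,2^{K^2/4}$, so $\bar w\le C$. Also $w_1\ge2$. Hence $w_1/\bar w\ge c$.

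Let $\PP^{odd}_m$ be the mixture of the laws $\PP_{\alpha^K,\beta}$ over odd $K$, with weights $w_K/\bar w$. Define $\PP^{even}_m$ in the same way, using even $K$.

Let $X'$ consist of the first $m$ rows of $X$, and let $\beta'=(\beta_1,\dots,\beta_m)$. Let $A$ be a positive semidefinite $m\times m$ matrix, and let $z$ be the spectrum of $D_{\beta'}+A$. Gaussian integration over the columns of $X'$ gives
\[
\E\,e^{-\Tr(AX'X'^*)}=\prod_{j\le n}\prod_{i\le m}\frac{\beta_i+\alpha^K_j}{z_i+\alpha^K_j}.
\]
This is $\prod_{i\le m}(u_K+z_i)/(u_K+\beta_i)$ times a factor that does not depend on $K$. By \eqref{res}, the matrix $X'X'^*$ has the same law in the two mixtures.

As $\beta_{m+1},\dots,\beta_n\to\infty$, the top $m$ eigenvalues of $Y(t)$ converge, for each $t\ge0$, to those of its top-left $m\times m$ corner. That corner depends on $X$ only through $X'X'^*$. Let $t_1,t_2,\dots$ enumerate the nonnegative rationals. By Lemma \ref{Model}(d), we can choose $\beta_{m+1}<\dots<\beta_n$ so large that the laws of $(\CL_k(-t_j))_{k,j\le m}$ under the two mixtures are within Prokhorov distance $1/m$.

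\step2 We pass to the limit for the shifted ensembles $\hat\CL=\CL-c_m$. Write $\alpha=\alpha^K$ and let $k\le m$. Since $\alpha_j\le\gamma_j$ for $j\le m$, we have $\sum_{j>k}1/\alpha_j\le c_m+1-c_k$. The sums $\sum\alpha_j^{-2}$ and $\sum\beta_l^{-1}$ are bounded by a constant. Parts (c) and (b) of Lemma \ref{Model}, applied in both time directions, therefore give
\begin{equation}\label{sup}
\PP_{\alpha,\beta}\Big(\sup_{t\in\R}\hat\CL_k(t)>-c_k+R\Big)\le Ce^{-R}.
\end{equation}

By Lemma \ref{Model}(d), $S_k(\CL(0))$ is at least the sum $\sum_{i\le k}\sum_j|X_{ij}|^2$ of $k$ diagonal entries of $XX^*$. This sum has mean at least $kc_m-C_k$ and variance at most $C_k$, where $C_k$ depends only on $k$. By Lemma \ref{Model}(a) and its time reversal, $S_k(\hat\CL(t))$ is then tight from below for each $t$, uniformly in $m$ and $K$. Together with \eqref{sup}, this verifies the assumptions of Lemma \ref{Compact} for both mixtures.

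Let $\PP^{odd}$ and $\PP^{even}$ be the limit laws of $\hat\CL$ along a common subsequence. They are Brownian Gibbsian, and they agree on $(-\infty,0]$ by Step 1. The bound \eqref{sup} passes to the limit. Taking $R=2\log k$ and using the Borel--Cantelli lemma gives the growth bound in Theorem \ref{Counter}.

\step3 It remains to distinguish the top curves. If $K$ is even, then $\alpha_1^K=2$. By Lemma \ref{Model}(a) and the tightness at time $0$,
\[
\PP^{even}\big(\CL_1(t)<-5t/2\big)\to0\qquad\text{as }t\to\infty.
\]
If $K=1$, then $\alpha^K_1=4$ and $\alpha^K_2\ge5$, so the product in Lemma \ref{Model}(b) is at most $Ce^{c_m}$. Thus $\hat\CL_1(t)>-3t$ has probability at most $Ce^{-t/2}$. Since $K=1$ has weight at least $c$ in the odd mixture,
\[
\PP^{odd}\big(\CL_1(t)\le-3t\big)\ge c\,(1-Ce^{-t/2}).
\]
The two laws of $\CL_1(t)$ therefore differ for large $t$. \qed

\section{Appendix}\label{S6}

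\subsection{Proof of Lemma \ref{Confine}}
Condition a Hermitian Brownian motion started at $D_x$ to have spectrum $y$ at time $T$. By Dyson's theorem its eigenvalues have law $\PP_k^{x,y}$. The matrix path is the linear interpolation from $D_x$ to a random matrix with spectrum $y$, plus a Hermitian Brownian bridge $W$ from $0$ to $0$. Taking traces gives the first claim.

For each unit vector $v$, the process $\langle v,Wv\rangle$ is a Brownian bridge, so its absolute value exceeds $2\sqrt{nT}$ with probability at most $2e^{-8n}$. The unit sphere of $\mathbb C^k$ has a $\frac14$-net with at most $9^{2n}$ points, and $\|W\|$ is at most twice the maximum of $|\langle v,Wv\rangle|$ over the net. Hence $\sup\|W\|\le4\sqrt{nT}$ with probability at least $1-2e^{-3n}$. Weyl's inequalities give the second claim. \qed

\subsection{Proof of Lemma \ref{Major}}
Let $h=2^{-p}$, $\kappa>0$ and $V(u)=\kappa u_+^2/2$. Consider the density proportional to $e^{-U}$ on arrays $(q_{j,i})$ with $1\le j\le n$ and $0<i<2^p$, where
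\[
U=\sum_{j\le n}\Big(\sum_{0\le i<2^p}\frac{(q_{j,i+1}-q_{j,i})^2}{2h}+\sum_{0<i<2^p}V(q_{j+1,i}-q_{j,i})\Big).
\]
Here $q_{j,0}=x_j$, $q_{j,2^p}=y_j$ and $q_{n+1,i}=g(ih)$. Since $U$ is strongly convex, the diffusion $dq=-\nabla U\,dt+\sqrt2\,dB$ converges in law to this density.

In the coordinates $s_{k,i}=q_{1,i}+\dots+q_{k,i}$ the interaction terms telescope, and the drift of $s_{k,i}$ is
\[
h^{-1}(s_{k,i+1}+s_{k,i-1}-2s_{k,i})+V'(q_{k+1,i}-q_{k,i}).
\]
The argument of $V'$ equals $s_{k+1,i}+s_{k-1,i}-2s_{k,i}$ for $k<n$, and $g(ih)+s_{n-1,i}-s_{n,i}$ for $k=n$, with $s_{0,i}=0$. So the drift is Lipschitz and nondecreasing in every coordinate other than $s_{k,i}$, including the boundary values $S_k(x)$ and $S_k(y)$.

Run the diffusions for $(x,y)$ and $(x',y')$ from the same state with the same noise. The difference $s'-s$ solves a linear differential equation with bounded coefficients, nonnegative off-diagonal coefficients and nonnegative forcing. It therefore stays nonnegative, and the stationary laws of $s_{k,i}$ are stochastically ordered.

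Letting $\kappa\to\infty$ gives bridges conditioned to be ordered and above $g$ at the grid times. As $p\to\infty$, these events decrease to the event of weak ordering on $[0,1]$. By no touching, the conditioned laws converge in total variation to the avoiding laws. Stochastic ordering survives both limits. \qed

\subsection{Proof of Lemma \ref{Compact}}
Fix $k$ and $T$, and write $\CL=\CL^n$ for large $n$. Let $g=\CL_{k+1}$, and let $u,v$ be the positions of the top $k$ curves at times $-T$ and $T$. Put $Z(u,v)=\Pi_k^g(u,v)$, computed on $[-T,T]$. We first show that $1/Z$ is tight.

Condition on $\CF_{ext}(\ii1k\times(-T-1,T+1))$. Suppose that $g\le M$ on $[-T,T]$ and that the top $k$ curves lie in $[-M,M]$ at times $\pm(T+1)$. The density of $(u,v)$ is proportional to the product of a Gaussian density, $Z(u,v)$, and the avoidance probabilities on the two outer intervals.

Take $(u,v)\in[-M,M]^{2k}$ with $0<Z(u,v)\le\epsilon$, and add $d_i=(k+1-i)(2M+1)$ to $u_i$ and $v_i$. The Gaussian factor changes by a bounded ratio. The outer factors do not decrease, by \eqref{ramp}. The new endpoints are separated from each other and from $M$ by at least $1$, so $Z(u+d,v+d)\ge c$, where $c>0$ depends only on $k,T$. The shift thus multiplies the density by at least $c'/\epsilon$, with $c'=c'(k,T,M)>0$. It follows that the set of such $(u,v)$ has conditional probability at most $\epsilon/c'$. By the tightness assumptions we may take $M$ large, and so $1/Z$ is tight.

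On the event $Z\ge\epsilon$, the law of the top $k$ curves on $[-T,T]$ is at most $\epsilon^{-1}$ times a mixture of free bridges with tight endpoints. So these curves are tight, and every limit law is absolutely continuous with respect to a mixture of free bridges. Limit curves are weakly ordered, and no touching makes them strictly ordered. A diagonal argument in $k$ and $T$ gives a strictly ordered limit on $\R$.

Finally, no touching shows that an avoiding law depends continuously on $(x,y,f,g)$ at strictly ordered data. The identities that express the Gibbs property, tested against bounded continuous functions, therefore pass to the limit. \qed

\end{document}
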